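\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lip}{\text{\rm Lip}_\sigma}
\newcommand{\LL}{{\rm L}_\sigma}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{stat}{Statement}[section]
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of the Boundedness Trichotomy\\for the Stochastic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Khoshnevisan, and Kim found three boundedness regimes for the stochastic heat equation with multiplicative white noise, selected by the size of $|\log u_0(x)|$ relative to $(\log|x|)^{2/3}$. We give a short proof of their theorem. Unboundedness is deduced from It\^o's formula and Doob's inequality, applied to local averages of the solution. No localization of the noise and no moment comparison theorem is needed. The proof works for every bounded nonnegative initial function. It can therefore be restarted at a later time, and this shows that a solution which has become unbounded stays unbounded.
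\end{abstract}

\section{Introduction}

Whether the solution of a parabolic stochastic PDE is a bounded function of space can depend delicately on its initial state. Chen, Khoshnevisan, and Kim \cite{CKK} located the borderline for the stochastic heat equation. The purpose of this paper is to derive their result from elementary stochastic calculus.

Let $\xi$ be space-time white noise, with filtration $\{\F_t\}_{t\ge0}$, and let $u=\{u_t(x)\}_{t>0,x\in\R}$ solve
\begin{equation}\label{SHE}
	\partial_t u_t(x)=\tfrac12\partial_x^2u_t(x)+\sigma(u_t(x))\,\xi(t\,,x)
	\qquad[t>0,\ x\in\R].
\end{equation}
Our standing assumptions are:
\begin{enumerate}
	\item[(a)] The initial function $u_0$ is nonrandom and nonnegative, and $B:=\|u_0\|_{L^\infty(\R)}<\infty$;
	\item[(b)] $\sigma:\R\to\R$ is nonrandom, has a finite Lipschitz constant $\lip$, and satisfies $\sigma(0)=0$ and $\LL:=\inf_{z\neq0}|\sigma(z)/z|>0$.
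\end{enumerate}
With $p_t(x):=(2\pi t)^{-1/2}\exp(-x^2/(2t))$, equation \eqref{SHE} means that
\begin{equation}\label{mild}
	u_t(x)=(p_t*u_0)(x)+\int_{(0,t)\times\R}p_{t-s}(x-y)\sigma(u_s(y))\,\xi(\d s\,\d y).
\end{equation}
There is exactly one continuous predictable solution whose moments are bounded on $(0\,,T]\times\R$ for every $T>0$, and it is the pointwise $L^2(\P)$-limit of the Picard iterates \cite{Dalang,cbms,Walsh}. We are concerned with
\[
	M(t):=\sup_{x\in\R}u_t(x)\qquad[t>0].
\]
For fixed $t$, this is a.s.\ finite when $u_0$ is Lipschitz and compactly supported \cite{FK}, and a.s.\ infinite when $\inf u_0>0$ \cite{CJK}. The main theorem of \cite{CKK} covers the ground in between.

\begin{theorem}[Chen, Khoshnevisan, and Kim]\label{th:main}
	Suppose also that $u_0$ is even, nonincreasing on $[0\,,\infty)$, and not a.e.\ zero, that it vanishes at infinity, and that
	\[
		\bm\Lambda:=\lim_{|x|\to\infty}\frac{|\log u_0(x)|}{(\log|x|)^{2/3}}
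	\]
	exists in $[0\,,\infty]$.
	\begin{enumerate}
		\item When $\bm\Lambda=\infty$, almost surely $M(t)<\infty$ for all $t>0$.
		\item When $\bm\Lambda=0$, almost surely $M(t)=\infty$ for all $t>0$.
		\item When $0<\bm\Lambda<\infty$, there are a random variable $\mathcal T$ and nonrandom $t_1,t_2\in(0\,,\infty)$ such that, almost surely, $t_1<\mathcal T<t_2$, $M(t)<\infty$ for all $t<\mathcal T$, and $M(t)=\infty$ for all $t>\mathcal T$.
	\end{enumerate}
\end{theorem}

It turns out to be easier to prove more. For a bounded measurable $f:\R\to[0\,,\infty)$ and integers $j\ge1$, define
\[
	I_f(j):=\left\{n\in\Z:\ \int_n^{n+1}f(x)\,\d x\ge\e^{-j}\right\},\qquad
	N_f(j):=2+\# I_f(j),
\]
and, with the convention $j/\infty:=0$,
\[
	\Lambda(f):=\liminf_{j\to\infty}\frac{j}{(\log N_f(j))^{2/3}}\in[0\,,\infty].
\]
We will check that $\Lambda(u_0)=\bm\Lambda$ in the setting of Theorem \ref{th:main}.

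\begin{theorem}\label{th:general}
	There are constants $0<a<b<\infty$, depending only on $\LL$ and $\lip$, with the following property. For every $u_0$ that satisfies {\rm(a)} there is a random variable $\mathcal T\in[a\Lambda(u_0)^3,\,b\Lambda(u_0)^3]$ such that, almost surely, $M(t)<\infty$ for all $0<t<\mathcal T$ and $M(t)=\infty$ for all $t>\mathcal T$.
\end{theorem}

The proof in \cite{CKK} goes through two-sided estimates for $\P\{u_t(x)>\varepsilon\}$. These use an insensitivity theorem, the pathwise comparison principle, lower bounds for the moments of the linear equation, and the moment comparison theorem of \cite{JKM}. Unboundedness then comes from the localization lemmas of \cite{CJK} and a discretization of time. Of the comparison principle we keep only the fact that $u\ge0$. The other steps just listed are replaced by one martingale estimate, Theorem \ref{th:growth}, which handles a whole interval of times at once.

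The generality of Theorem \ref{th:general} also settles a delicate point in Part 3. The arXiv version of \cite[\S3.3]{CKK} infers $M(t)\ge n$ from the fact that $M$ has reached level $n$ before time $t$. Since $M$ is not monotone, this calls for an argument. We supply one by restarting the equation just before $\mathcal T$.

Several of our ingredients are borrowed. Testing a parabolic equation against a function that behaves like a principal eigenfunction is Kaplan's method \cite{Kaplan}; it was applied to stochastic heat equations by Bonder and Groisman \cite{BG} and by Khoshnevisan and Kim \cite{KK}. Shrinking the spatial window as the order of the moment grows parallels the small-ball arguments used with Feynman--Kac formulas, as in \cite{HHNT}. Lemma \ref{lem:moment} and its proof are from Khoshnevisan, Kim, and Mueller \cite[Lemma 3.2]{KKM}. Our proof of boundedness follows the pattern of \cite[\S3.1]{CKK}: moments, a grid, and the Borel--Cantelli lemma. We have not seen the martingale averaging of Theorem \ref{th:growth}, or the restarting argument, used for this problem before.

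We close the introduction with the general facts about \eqref{SHE} that will be used. None of them requires $\LL>0$. Write $\|\cdot\|_k$ for the norm of $L^k(\P)$, and $(f\,,g):=\int_\R fg$.
\begin{enumerate}
	\item[(F1)] \emph{Nonnegativity} \cite{Mueller,Shiga}, \cite[Theorem 1.1]{CK}. Almost surely, $u\ge0$ everywhere.
	\item[(F2)] \emph{The Burkholder--Davis--Gundy inequality} \cite[Proposition 4.4]{cbms}. For $k\ge2$ and predictable $\Phi$, we have
	$\|\int\Phi\,\d\xi\|_k^2\le4k\iint\|\Phi_s(y)\|_k^2\,\d s\,\d y$.
	\item[(F3)] \emph{Continuity} \cite[Corollary 3.4]{Walsh}, \cite{CD}. For $0<\tau<T$ and $k\ge 2$, the bound $\|u_t(x)-u_s(y)\|_k\le\text{const}\cdot(|t-s|^{1/4}+|x-y|^{1/2})$ holds on $[\tau\,,T]\times\R$. Hence, by Kolmogorov's theorem, the $\frac18$-H\"older constant $H_n$ of $u$ on $[\tau\,,T]\times[n\,,n+1]$ satisfies $\sup_{n\in\Z}\E(H_n^8)<\infty$.
	\item[(F4)] \emph{The weak form} \cite{Shiga,Walsh}. For $\phi\in C_c^2(\R)$, \eqref{mild} and the stochastic Fubini theorem give
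	\[
		(u_t\,,\phi)=(u_0\,,\phi)+\frac12\int_0^t(u_s\,,\phi'')\,\d s
		+\int_{(0,t)\times\R}\phi(y)\sigma(u_s(y))\,\xi(\d s\,\d y).
	\]
	\item[(F5)] \emph{The Markov property} \cite[\S9.2]{DZ}, \cite[\S2]{KKM}. Fix $q>0$. On $\{M(q)<\infty\}$, the conditional law of $\{u_{q+t}\}_{t>0}$ given $\F_q$ is the law of the solution that starts from $u_q$.\footnote{For each $R>0$, the field $\1_{\{M(q)\le R\}}u_{q+t}(x)$ solves \eqref{mild} with a bounded $\F_q$-measurable initial function and with the time-shifted noise, which is independent of $\F_q$. Uniqueness then yields (F5).}
\end{enumerate}

\section{Growth Estimates via Local Averages}

Consider the average of $u_t$ over a window of width $w$. Diffusion drains this average at a rate of at most order $w^{-2}$, while the noise gives it a squared volatility of at least order $w^{-1}$. So its $k$th power has a growth rate of at least order $k^3$ when $w$ is a suitable multiple of $1/k$. Disjoint windows are driven by orthogonal martingales. If there are enough windows, those martingales average out and only the growth remains.

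To make this precise, set
\[
	A:=64\,\lip^4\qquad\text{and}\qquad\kappa:=\LL^4/960.
\]

\begin{theorem}\label{th:growth}
	Let $T>0$ and $k\ge\max(2\,,120/\LL^2)$, and let $j,r\ge1$ be integers such that $\#I_{u_0}(j)\ge3r$. Then
	\[
		M(t)\ge\tfrac14\exp\left(\kappa k^2t-j\right)\qquad\text{for all $t\in(0\,,T]$},
	\]
	outside an event of probability at most $C^kr^{-1}\exp(8Ak^3T+2kj)$. The constant $C$ depends only on $\sigma$, $B$, and $T$.
\end{theorem}

We need one lemma, an upper bound on moments.

\begin{lemma}\label{lem:moment}
	For all $k\ge2$, $t>0$, and $x\in\R$,
	\[
		\E\left(u_t(x)^k\right)\le\left[4B\,(p_t*u_0)(x)\right]^{k/2}\e^{Ak^3t}\le(2B)^k\e^{Ak^3t}.
	\]
\end{lemma}

\begin{proof}
	Put $\beta:=2Ak^2$, and let $u^{(n)}$ be the Picard iterates for \eqref{mild}, with $u^{(0)}:=0$. We claim that $\|u^{(n)}_t(x)\|_k^2\le4B\e^{\beta t}(p_t*u_0)(x)$ for all $t$ and $x$. If this holds for $n$, then (F2), the bound $p_s^2\le(2\pi s)^{-1/2}p_s$, and the semigroup property yield
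	\begin{align*}
		\|u^{(n+1)}_t(x)\|_k^2
		&\le2(p_t*u_0)(x)^2+8k\lip^2\int_0^t\d s\int_\R\d y\ p_{t-s}(x-y)^2\|u_s^{(n)}(y)\|_k^2\\
		&\le B\,(p_t*u_0)(x)\left[2+32k\lip^2\,\e^{\beta t}\int_0^\infty\frac{\e^{-\beta s}}{\sqrt{2\pi s}}\,\d s\right].
	\end{align*}
	The last integral equals $(2\beta)^{-1/2}=(16k\lip^2)^{-1}$, so the bracket is at most $4\e^{\beta t}$. The claim follows by induction, and Fatou's lemma passes it to $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
	We first choose the windows. The function
	\[
		\psi(y):=\tfrac{3\pi}4\sin^3(\pi y)\1_{[0,1]}(y)
	\]
	is a $C^2$ probability density on $\R$, with $\psi\le3$ and $\psi''\ge-3\pi^2\psi\ge-30\psi$. Let
	\[
		w:=\frac{120}{\LL^2k}\le1\qquad\text{and}\qquad
		\psi_x(y):=\frac1w\,\psi\left(\frac{y-x}w\right).
	\]
	If $n\in I_{u_0}(j)$, then Fubini's theorem gives $\int_{n-1}^{n+1}(u_0\,,\psi_x)\,\d x\ge\int_n^{n+1}u_0\ge\e^{-j}$. Thus $(u_0\,,\psi_x)\ge\frac12\e^{-j}$ for some $x\in[n-1\,,n+1]$, and this $\psi_x$ vanishes outside $(n-1\,,n+2)$. At least $r$ elements of $I_{u_0}(j)$ are congruent modulo $3$. They provide translates $\phi_1,\ldots,\phi_r$ of $\psi_0$ such that
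	\begin{equation}\label{windows}
		(u_0\,,\phi_i)\ge\tfrac12\e^{-j}\qquad\text{and}\qquad\phi_i\phi_\ell\equiv0\quad\text{for $i\neq\ell$}.
	\end{equation}

	By (F1) and (F4), $X^i_t:=(u_t\,,\phi_i)$ is a nonnegative continuous semimartingale. Denote its martingale part by $m^i$. Its drift satisfies $\frac12(u_t\,,\phi_i'')\ge-15w^{-2}X_t^i$. Since $\phi_i$ lives on an interval of length $w$, the Cauchy--Schwarz inequality gives
	\[
		\frac{\d\langle m^i\rangle_t}{\d t}=\int_\R\phi_i(y)^2\sigma(u_t(y))^2\,\d y\ge\frac{\LL^2}{w}(X^i_t)^2.
	\]
	By It\^o's formula, the drift of $(X^i_t)^k$ is therefore at least
	\[
		\left[\frac{k(k-1)\LL^2}{2w}-\frac{15k}{w^2}\right](X^i_t)^k
		\ge\left[\frac1{480}-\frac1{960}\right]\LL^4k^3(X^i_t)^k=\kappa k^3(X^i_t)^k.
	\]
	Consequently, $Z_t:=r^{-1}\sum_{i=1}^r(X^i_t)^k$ satisfies, for all $t\ge0$,
	\begin{equation}\label{Z}
		\e^{-\kappa k^3t}Z_t\ge Z_0+D_t,\quad\text{where}\quad
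		D_t:=\frac kr\sum_{i=1}^r\int_0^t\e^{-\kappa k^3s}(X_s^i)^{k-1}\,\d m^i_s.
	\end{equation}

	According to \eqref{windows}, $\langle m^i,m^\ell\rangle\equiv0$ for $i\neq\ell$. Lemma \ref{lem:moment} bounds $\|u_s(y)\|_{2k}^{2k}$ by $(2B)^{2k}\exp(8Ak^3T)$ for $s\le T$, and by Jensen's inequality the same bound holds for $\|X^i_s\|_{2k}^{2k}$. H\"older's inequality and $\int\phi_i^2\le3/w$ now show that
	\begin{align*}
		\E(D_T^2)&\le\frac{k^2\lip^2}{r^2}\sum_{i=1}^r\int_0^T\d s\int_\R\d y\ \phi_i(y)^2\,\E\left[(X^i_s)^{2k-2}u_s(y)^2\right]\\
		&\le\frac{3k^2\lip^2T}{wr}\,(2B)^{2k}\e^{8Ak^3T}.
	\end{align*}
	The number $Z_0$ is nonrandom and at least $2^{-k}\e^{-kj}$. Hence, by Doob's inequality,
	\[
		\P\left\{\sup_{t\le T}|D_t|\ge\tfrac12Z_0\right\}\le\frac{4\E(D_T^2)}{Z_0^2}
		\le\frac{C^k}r\exp\left(8Ak^3T+2kj\right).
	\]
	Outside this event, \eqref{Z} gives $M(t)^k\ge Z_t\ge\frac12Z_0\exp(\kappa k^3t)$ for all $t\in(0\,,T]$. Take $k$th roots to finish.
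\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:general}}

Let us abbreviate $I:=I_{u_0}$, $N:=N_{u_0}$, and $\Lambda:=\Lambda(u_0)$.

We first reduce Theorem \ref{th:main} to Theorem \ref{th:general}. Assume the hypotheses of the former. If $0<\lambda<\bm\Lambda$, then $u_0(x)\le\exp(-\lambda(\log|x|)^{2/3})$ for large $|x|$. This gives $N(j)\le2\exp((j/\lambda)^{3/2})+O(1)$, and so $\Lambda\ge\lambda$. If $\lambda>\bm\Lambda$, then the opposite bound on $u_0$ gives $N(j)\ge2\exp((j/\lambda)^{3/2})-O(1)$, and so $\Lambda\le\lambda$. Thus $\Lambda=\bm\Lambda$. Theorem \ref{th:general} then yields all three parts of Theorem \ref{th:main}, with $t_1:=a\bm\Lambda^3/2$ and $t_2:=2b\bm\Lambda^3$.

From here on only (a) and (b) are assumed. We prove Theorem \ref{th:general} with
\[
	a:=\frac1{576A}\qquad\text{and}\qquad b:=\frac2\kappa\left(2+\frac{32A}\kappa\right)^2.
\]

\subsection{Part 1 of the Proof}

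Suppose that $\Lambda\in(0\,,\infty]$, and fix $0<\tau<T<a\Lambda^3$. The goal of this part is
\begin{equation}\label{goal:1}
	\sup_{t\in[\tau,T]}M(t)<\infty\qquad\text{a.s.}
\end{equation}
Below, $C$ denotes constants that depend only on $\sigma$, $u_0$, $\tau$, and $T$.

Pick $\lambda\in(0\,,\Lambda)$ with $T<a\lambda^3$. Then $N(j)\le\exp((j/\lambda)^{3/2})$ for all large $j$. Let $J(j)$ be the set of integers within distance $j$ of $I(j)\cup\{0\}$. These sets increase to $\Z$, and $\#J(j)\le(2j+1)N(j)<\infty$.

Let $n\notin J(j)$ and $(t\,,x)\in Q_n:=[\tau\,,T]\times[n\,,n+1]$. Since $p_t(z)\le C\e^{-|z|}$ for $t\in[\tau\,,T]$,
\[
	(p_t*u_0)(x)\le C\sum_{\ell\in\Z}\e^{-|n-\ell|}\int_\ell^{\ell+1}u_0(y)\,\d y\le C\e^{-j}.
\]
[The integral is less than $\e^{-j}$ when $|n-\ell|\le j$, and at most $B$ otherwise.] For large $j$, Chebyshev's inequality and Lemma \ref{lem:moment}, with $k:=\sqrt{j/(4AT)}$, give
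\[
	\P\{u_t(x)>1\}\le C^k\exp\left(Ak^3T-\tfrac12kj\right)
	=C^k\exp\left(-3\sqrt{a/T}\,j^{3/2}\right)=:\delta_j^3.
\]
Choose $O(\delta_j^{-2})$ points of $Q_n$ such that every point of $Q_n$ is within $\delta_j$ of one of them. If $\sup_{Q_n}u>2$, then either $u>1$ at a chosen point or $H_n\delta_j^{1/8}>1$. By (F3), for large $j$ and all $n\notin J(j)$,
\[
	\P\left\{\sup_{Q_n}u>2\right\}\le C\delta_j^{-2}\cdot\delta_j^3+\delta_j\E(H_n^8)\le C\delta_j.
\]
We sum this over $n\in J(j+1)\setminus J(j)$, and then over $j\ge j_0$ for a large $j_0$:
\[
	\sum_{n\notin J(j_0)}\P\left\{\sup_{Q_n}u>2\right\}
	\le C\sum_{j\ge j_0}\delta_j\,\#J(j+1)
	\le C\sum_{j\ge j_0}\exp\left(-\left[\sqrt{a/T}-\lambda^{-3/2}+o(1)\right]j^{3/2}\right).
\]
The series converges because $T<a\lambda^3$. By the Borel--Cantelli lemma, $u\le2$ on all but finitely many $Q_n$, almost surely. On the remaining ones $u$ is bounded by continuity. This proves \eqref{goal:1}.

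\subsection{Part 2 of the Proof}

Suppose that $\Lambda\in[0\,,\infty)$, and fix $\tau>b\Lambda^3$. The goal of this part is
\begin{equation}\label{goal:2}
	\inf_{t\in[\tau,2\tau]}M(t)=\infty\qquad\text{a.s.}
\end{equation}
[The infimum is measurable: by compactness it equals $\sup_{R\in\mathbb N}\min_{t\in[\tau,2\tau]}\max_{|x|\le R}u_t(x)$.]

Pick $\lambda>\Lambda$ with $\tau>b\lambda^3$. There are arbitrarily large $j$ for which $N(j)\ge\exp((j/\lambda)^{3/2})$. For such $j$ we apply Theorem \ref{th:growth} with
\[
	T:=2\tau,\qquad k:=\sqrt{\frac{2j}{\kappa\tau}},\qquad
	r:=\left\lfloor\tfrac14\exp\left((j/\lambda)^{3/2}\right)\right\rfloor.
\]
These choices make $\kappa k^2t-j\ge j$ for $t\ge\tau$, and $8Ak^3T+2kj=\sqrt{b/\tau}\,j^{3/2}$. Therefore,
\[
	\P\left\{\inf_{t\in[\tau,2\tau]}M(t)<\tfrac14\e^j\right\}
	\le\exp\left(-\left[\lambda^{-3/2}-\sqrt{b/\tau}+o(1)\right]j^{3/2}\right).
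\]
Since $\tau>b\lambda^3$, the right-hand side tends to zero along our sequence of $j$. This proves \eqref{goal:2}.

\subsection{Part 3 of the Proof}

Define $\mathcal T:=\inf\{t>0:\,M(t)=\infty\}$, where $\inf\varnothing:=\infty$. Then $M(t)<\infty$ for all $0<t<\mathcal T$. Let $\tau$ and $T$ run through the rationals in \eqref{goal:1} and \eqref{goal:2}. We find that, almost surely, $\mathcal T\ge a\Lambda^3$ and $M(t)=\infty$ for all $t>b\Lambda^3$. In particular $\mathcal T\le b\Lambda^3$. This settles the cases $\Lambda=0$ and $\Lambda=\infty$. In the remaining case $0<\mathcal T<\infty$ a.s., and we must show that $M$ is infinite on all of $(\mathcal T,\infty)$.

Parts 1 and 2 hold for \emph{every} bounded nonnegative initial function, with the same $a$ and $b$. By (F5), we may apply them conditionally on $\F_q$ to the solution restarted at time $q$; note that $\Lambda(u_q)$ is $\F_q$-measurable on $\{M(q)<\infty\}$. So, outside one null set, every rational $q>0$ with $M(q)<\infty$ satisfies
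\begin{equation}\label{restart}
	M(q+t)<\infty\ \text{ for all }0<t<a\Lambda(u_q)^3,
	\qquad
	M(q+t)=\infty\ \text{ for all }t>b\Lambda(u_q)^3.
\end{equation}
Now take any rational $q\in(0\,,\mathcal T)$. Then $M$ is finite on $(0\,,q]$, so \eqref{restart} applies, and its first half forces $a\Lambda(u_q)^3\le\mathcal T-q$. Its second half then shows that
\[
	M(t)=\infty\qquad\text{for all }t>q+\frac ba(\mathcal T-q).
\]
Let $q\uparrow\mathcal T$ to see that $M(t)=\infty$ for all $t>\mathcal T$.

Finally, it follows that $\mathcal T=\inf\{q\in\mathbb Q\cap(0\,,\infty):\,M(q)=\infty\}$ a.s. Hence $\mathcal T$ is a random variable, after a change on a null set. Theorems \ref{th:general} and \ref{th:main} are proved.\qed

\end{document}
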